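# A short proof of the gapless adiabatic theorem for non-semisimple eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmid proved an adiabatic theorem without spectral gap for operators on a Banach space and eigenvalues that need not be semisimple. We give a short proof of both parts of his theorem. The commutator equation is solved approximately at each fixed time by a telescoping identity, and the solutions are patched by a partition of unity. No resolvent near the eigenvalue appears. As a result, the reduced resolvent estimate and all regularity assumptions on the eigenvalue can be dropped.

## 1. The theorem

### Notation

Let $X$ be a complex Banach space, $L(X)$ its algebra of bounded operators, and $I=[0,1]$. Continuity of operator-valued functions means norm continuity unless we say "strongly". We write $\mathcal B$ for the algebra of continuous functions $B:I\to L(X)$ whose total variation $\operatorname{Var}B$, measured in norm, is finite.

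A *solution* of $v'=A(t)v$ is a $C^1$ function with $v(t)\in D(A(t))$ that satisfies the equation. An *evolution system* for $A$ is a jointly strongly continuous family $U(t,s)\in L(X)$, $0\le s\le t\le1$, such that $U(s,s)=1$, $U(t,s)U(s,r)=U(t,r)$, and $U(\cdot,s)y$ is a solution for every $y\in D(A(s))$.

Following [10], a bounded projection $P$, with $Q=1-P$, is *weakly associated* with an operator $A$ and a number $\lambda$ if:

- $PA\subset AP$ and $PX\subset D(A)$;
- $A-\lambda$ is nilpotent on $PX$;
- $A-\lambda:QD(A)\to QX$ is injective and has dense range.

Our standing hypothesis is the following.

**(H)** The operators $A(t)$, $t\in I$, are closed and densely defined. The resolvent $R(t)=(1-A(t))^{-1}$ exists, and $R\in\mathcal B$. For every $\varepsilon>0$ the family $\varepsilon^{-1}A$ has an evolution system $U_\varepsilon$, and $\|U_\varepsilon(t,s)\|\le M$ with $M$ independent of $\varepsilon,s,t$.

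**Theorem 1.** *Assume (H). Let $P:I\to L(X)$ be a strongly continuously differentiable family of projections with $\operatorname{rank}P(0)<\infty$. Suppose that for almost every $t$, $P(t)$ is weakly associated with $A(t)$ and some $\lambda(t)\in\mathbb C$.*

*(i) The evolution system $V_{0\varepsilon}$ for $\varepsilon^{-1}AP+[P',P]$ exists on $X$ and maps $P(0)X$ into $P(t)X$. Moreover,*
$$\sup_{t\in I}\|(U_\varepsilon(t,0)-V_{0\varepsilon}(t,0))P(0)\|\to0\qquad(\varepsilon\searrow0).$$

*(ii) If $X$ is reflexive and $P$ is continuously differentiable in norm, then*
$$\sup_{t\in I}\|U_\varepsilon(t,0)-V_\varepsilon(t,0)\|\to0\qquad(\varepsilon\searrow0),$$
*whenever the evolution systems $V_\varepsilon$ for $\varepsilon^{-1}A+[P',P]$ exist.*

### Relation to Schmid's theorem

The main theorem of [10], Theorem 4.2, asserts these two limits under the same assumptions on $P$. In place of (H) it assumes both of the following.

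**(S1)** The $A(t)$ generate strongly continuous semigroups and have a common domain $Y$, which carries the graph norm of $A(0)$. They satisfy
$$\|e^{s_nA(t_n)}\cdots e^{s_1A(t_1)}\|\le M\qquad(s_j\ge0,\ t_1\le\dots\le t_n).$$
The function $A:I\to L(Y,X)$ is a strong indefinite integral of a strongly measurable function whose norm has an integrable majorant $a$.

**(S2)** Each $\lambda(t)$ is an eigenvalue of $A(t)$, and $\lambda$ is absolutely continuous. There are constants $\delta_0,M_0>0$ and an absolutely continuous phase $e^{i\vartheta(t)}$ such that, for all $t$ and $0<\delta\le\delta_0$, the point $z=\lambda(t)+\delta e^{i\vartheta(t)}$ lies in the resolvent set of $A(t)$ and
$$\|(z-A(t))^{-1}(1-P(t))\|\le M_0/\delta .$$

**Condition (S1) alone implies (H), so Theorem 1 contains Schmid's theorem.** Indeed, Kato's existence theorem [7, Theorem I] gives every family satisfying (S1) an evolution system bounded by $M$. The family $\varepsilon^{-1}A$ satisfies (S1) with the same $M$; this is also how $U_\varepsilon$ is obtained in [10]. Next, $1-A(t):Y\to X$ is an isomorphism that depends continuously on $t$, so $c=\sup_t\|R(t)\|_{X\to Y}<\infty$. The identity
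$$R(t)-R(s)=R(t)(A(t)-A(s))R(s)$$
gives $\|R(t)-R(s)\|\le c^2\int_s^ta$ for $s\le t$. Hence $R\in\mathcal B$.

### Previous work

The comparison dynamics is due to Kato [6], and the commutator method to Kato and to Avron, Seiler and Yaffe [3]. Gapless theorems for self-adjoint Hamiltonians were proved by Avron and Elgart [1] and by Bornemann [4]. Teufel [12] simplified the argument of [1], and Fishman and Soffer [5] gave an ergodic proof for bounded Hamiltonians. Avron, Fraas, Graf and Grech [2] and Schmid [8] treated Banach spaces when $A-\lambda$ vanishes on $PX$.

To my knowledge, the only proof of the general theorem is Schmid's. It appears in [9, 10] and is adapted to time-dependent domains in [11], where the bound on $U_\varepsilon$ is assumed as in (H). For nilpotency order $m$, it solves the commutator equation approximately using a mollification of $P'$ and products of reduced resolvents with $m$ separate regularization parameters. It then estimates the time derivatives of these products and chooses the parameters recursively as functions of $\varepsilon$. It also needs a Sobolev calculus for operator functions and a duality result for powers of unbounded operators [10, Lemma 2.2 and Proposition 2.16].

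### What is new

We keep the idea of Avron and Elgart that an approximate solution of the commutator equation suffices, as in the Riemann–Lebesgue lemma. The new point is that such a solution need only *exist at almost every fixed time*, with no bound on its size and no regularity in time. At a fixed time, existence is elementary algebra with bounded operators.

This removes the mollifier, the regularization parameters, the derivative estimates, the recursion, and the auxiliary results just mentioned. It also removes hypothesis (S2). The complete proof is Section 2. It uses only textbook facts, such as the Hahn–Banach theorem, uniform boundedness and Gronwall's inequality.

## 2. The proof

For $R\in L(X)$, let $\mathcal C(R)$ be the norm closure of the linear space $\{[Z,R]:Z\in L(X)\}$.

### Step 1. A fixed time

**Lemma 2.** *Let $R=(1-A)^{-1}$, and let $P$ be a finite-rank projection weakly associated with $A$ and $\lambda$. Then $QGP\in\mathcal C(R)$ for every $G\in L(X)$. If $X$ is reflexive, then also $PGQ\in\mathcal C(R)$.*

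*Proof.* The operator $R$ commutes with $P$ and maps $QX$ bijectively onto $QD(A)$. So the bounded operator
$$T=(A-\lambda)R=(1-\lambda)R-1$$
is nilpotent on $PX$, and is injective with dense range on $QX$. Choose $m\ge1$ with $T^mP=0$ and put $S=T^m$. Then
$$\ker S=PX,\qquad \overline{SX}=QX .$$
For every $Z\in L(X)$, telescoping gives
$$[Z,S]=(1-\lambda)\Big[\sum_{k=0}^{m-1}T^kZT^{m-1-k},\,R\Big]\in\mathcal C(R).$$
Take for $Z$ the operator $x\otimes\xi:y\mapsto\xi(y)x$. We obtain
$$x\otimes S^*\xi-Sx\otimes\xi\in\mathcal C(R)\qquad(x\in X,\ \xi\in X^*).\tag{1}$$

If $\xi$ vanishes on $QX$, then $S^*\xi=0$. So (1) gives $y\otimes\xi\in\mathcal C(R)$ for all $y\in\overline{SX}=QX$. The operator $QGP$ is a finite sum of such terms.

If $x\in PX$, then $Sx=0$. So (1) gives $x\otimes\zeta\in\mathcal C(R)$ for all $\zeta$ in the norm closure of $S^*X^*$. When $X$ is reflexive, the Hahn–Banach theorem identifies this closure with the annihilator of $\ker S=PX$. The operator $PGQ$ is then a finite sum of such terms. ∎

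### Step 2. Patching in time

**Lemma 3.** *Let $K,R:I\to L(X)$ be continuous, with $K(t)\in\mathcal C(R(t))$ for almost every $t$. Then*
$$\inf_{C\in\mathcal B}\int_0^1\|K-[C,R]\|\,dt=0 .$$

*Proof.* Let $\eta>0$. The relatively open sets
$$O_Z=\{t\in I:\|K(t)-[Z,R(t)]\|<\eta\},\qquad Z\in L(X),$$
cover almost all of $I$. Hence finitely many of them, $O_{Z_1},\dots,O_{Z_n}$, cover a compact set $E$ of measure greater than $1-\eta$. Choose smooth functions $\varphi_j\ge0$ vanishing outside $O_{Z_j}$, with $\sum\varphi_j\le1$ on $I$ and $\sum\varphi_j=1$ on $E$. For $C=\sum\varphi_jZ_j\in\mathcal B$ we have
$$K-[C,R]=\sum_j\varphi_j\,(K-[Z_j,R])+\Big(1-\sum_j\varphi_j\Big)K .$$
The integral of its norm is at most $\eta+\eta\|K\|_\infty$. ∎

### Step 3. Integration by parts

**Lemma 4.** *Assume (H). Let $K:I\to L(X)$ be continuous and let $C\in\mathcal B$. Put $\kappa=\|K\|_\infty$ and $B=RCR\in\mathcal B$. Every solution of $v'=(\varepsilon^{-1}A+K)v$ on $I$ satisfies, for all $t\in I$,*
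$$\|v(t)-U_\varepsilon(t,0)v(0)\|\le M^2e^{M\kappa}\Big(\int_0^1\|K-[C,R]\|\,ds+\varepsilon\big((2+\kappa)\|B\|_\infty+\operatorname{Var}B\big)\Big)\|v(0)\| .\tag{2}$$

*Proof.* Write $U=U_\varepsilon$. Let $F$ be either the constant function $1$ or $B$. In both cases $F(s)v(s)\in D(A(s))$, and we set $f=Fv'-\varepsilon^{-1}AFv$. Since $RA\subset AR=R-1$, we have $BAv-ABv=[C,R]v$. Thus
$$f=Kv\quad\text{if }F=1,\qquad f=\varepsilon^{-1}[C,R]v+BKv\quad\text{if }F=B .$$
In both cases $f$ is continuous. We claim that
$$\Big\|F(t)v(t)-U(t,0)F(0)v(0)-\int_0^tU(t,s)f(s)\,ds\Big\|\le M\|v\|_\infty\operatorname{Var}F .\tag{3}$$

This is a product rule, and we check it from the definitions. Fix $t$ and consider the continuous function
$$g(s)=U(t,s)F(s)v(s)-\int_0^sU(t,r)f(r)\,dr,\qquad0\le s\le t .$$
For $s<t$ and $h\searrow0$,
$$\begin{aligned}U(s+h,s)F(s)v(s)&=F(s)v(s)+h\varepsilon^{-1}A(s)F(s)v(s)+o(h)\\&=F(s)v(s+h)-hf(s)+o(h).\end{aligned}$$
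Applying $U(t,s+h)$ gives
$$g(s+h)-g(s)=U(t,s+h)\big(F(s+h)-F(s)\big)v(s+h)+o(h).\tag{4}$$
Given $\eta>0$, take the largest $s\in[0,t]$ such that
$$\|g(s)-g(0)\|\le M\|v\|_\infty\operatorname{Var}_{[0,s]}F+\eta s .$$
If $s<t$, then (4) extends this inequality to $s+h$ for small $h$. So $s=t$, and letting $\eta\to0$ proves (3).

For $F=1$, (3) is Duhamel's formula
$$v(t)-U(t,0)v(0)=\int_0^tU(t,s)K(s)v(s)\,ds .\tag{5}$$
By Gronwall's inequality, $\|v\|_\infty\le Me^{M\kappa}\|v(0)\|$. For $F=B$, (3) gives
$$\Big\|\int_0^tU(t,s)[C(s),R(s)]v(s)\,ds\Big\|\le\varepsilon M\|v\|_\infty\big((2+\kappa)\|B\|_\infty+\operatorname{Var}B\big).$$
Writing $K=(K-[C,R])+[C,R]$ in (5) yields (2). ∎

In (2), first let $\varepsilon\searrow0$ with $C$ fixed, and then take the infimum over $C$. By Lemma 3 we obtain the following criterion.

**Proposition 5.** *Assume (H). Let $K$ be continuous, with $K(t)\in\mathcal C(R(t))$ for almost every $t$. There is a function $\omega$, with $\omega(\varepsilon)\to0$ as $\varepsilon\searrow0$, such that every solution of $v'=(\varepsilon^{-1}A+K)v$ on $I$ satisfies*
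$$\sup_{t\in I}\|v(t)-U_\varepsilon(t,0)v(0)\|\le\omega(\varepsilon)\|v(0)\| .$$

### Step 4. Proof of Theorem 1

By uniform boundedness, $P'$ is bounded, so $P$ is Lipschitz in norm. Projections at distance less than $1$ have equal rank, so every $P(t)$ has finite rank. Differentiating $P^2=P$ gives $PP'P=0$. Therefore
$$P'P=QP'P,\qquad PP'=PP'Q .\tag{6}$$

*Part (ii).* The function $K=[P',P]$ is continuous. By (6) and Lemma 2, $K(t)\in\mathcal C(R(t))$ for almost every $t$. Apply Proposition 5 to $v=V_\varepsilon(\cdot,0)x$, with $x$ in the dense subspace $D(A(0))$.

*Part (i).* We first show that $V_{0\varepsilon}$ exists. The identity $RP=PR$ holds almost everywhere, hence everywhere by continuity. The injective operator $R(t)$ thus maps the finite-dimensional space $P(t)X$ onto itself. So $J=RP+Q$ is invertible for every $t$, and $J^{-1}$ is continuous. From $PJ=RP$ we get $P=RPJ^{-1}$. Hence $PX\subset D(A)$ for every $t$, and
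$$AP=(R-1)PJ^{-1}$$
is continuous and satisfies $QAP=0$. The family $\varepsilon^{-1}AP+[P',P]$ is therefore bounded and strongly continuous, and Picard iteration gives $V_{0\varepsilon}$.

Let $v=V_{0\varepsilon}(\cdot,0)P(0)x$ with $x\in X$. By (6),
$$(Qv)'=-P'v+P'Pv=-P'\,(Qv),\qquad (Qv)(0)=0 .$$
So $Qv=0$. Consequently $v=Pv$ is a solution of $v'=(\varepsilon^{-1}A+K)v$ with $K=P'P$.

This $K$ is continuous. Indeed,
$$K(t)-K(s)=P'(t)(P(t)-P(s))+(P'(t)-P'(s))P(s),$$
and both terms tend to $0$ in norm as $t\to s$, the second because $P(s)$ has finite rank. By (6) and Lemma 2, $K(t)\in\mathcal C(R(t))$ for almost every $t$. Proposition 5 completes the proof. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### The theorems with a gap

The same estimate gives the convergence statements of [10, Theorems 3.1 and 3.2]. In the second of these, the gap may now close on any null set.

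**Corollary 6.** *Assume (H). Let $P$ be a norm continuously differentiable family of projections of any rank, and suppose that the $V_\varepsilon$ exist. If for almost every $t$, $P(t)$ is the Riesz projection of a compact isolated part of the spectrum of $A(t)$, then*
$$\sup_{t\in I}\|U_\varepsilon(t,0)-V_\varepsilon(t,0)\|\to0 .$$
*If this holds for every $t$ and $P'\in\mathcal B$, then the supremum is $O(\varepsilon)$.*

*Proof.* At such a time $t$, the restrictions of $R$ to $PX$ and $QX$ have disjoint spectra, by spectral mapping. So $P=\frac1{2\pi i}\oint_\Gamma(z-R)^{-1}dz$ for a cycle $\Gamma$ in the resolvent set of $R$. As in [3], put
$$C=\frac1{2\pi i}\oint_\Gamma(z-R)^{-1}P'(z-R)^{-1}dz .$$
Then $[C,R]=[P',P]$, and Proposition 5 gives the first claim.

For the second claim, note that the same $\Gamma$ represents $P(s)$ for $s$ near $t$. Indeed, the Riesz projection of $R(s)$ defined by $\Gamma$ commutes with $P(s)$ and is close to it, and commuting projections at distance less than $1$ coincide. So near each time the equation $[C,R]=[P',P]$ has a continuous solution of bounded variation. A partition of unity gives a solution $C\in\mathcal B$, and (2) yields $O(\varepsilon)$. ∎

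Without a gap, Lemma 3 gives no rate. We do not address the supplementary quantitative results of [10, Section 4.2].

### An example in which (S2) fails

Let $X=\mathbb C^2\oplus L^2(\mathbb D)$, where $\mathbb D$ is the unit disc with area measure. Let $N$ be the $2\times2$ nilpotent Jordan block and $M_z$ multiplication by $z$. Put $A_0=(N\oplus M_z)-1$, and let $P_0$ be the orthogonal projection onto $\mathbb C^2$. For a bounded skew-adjoint operator $L$, set
$$A(t)=e^{tL}A_0e^{-tL},\qquad P(t)=e^{tL}P_0e^{-tL}.$$
Then (S1) holds with $M=1$, and $P(t)$ is weakly associated with $A(t)$ and $-1$. Both parts of Theorem 1 apply. However, $-1$ is an interior point of the spectrum, so (S2) fails.

### Reflexivity cannot be dropped from part (ii)

Let $X=\mathbb C\oplus L^1(0,1)$ with the sum norm, and define
$$A(t)(c,f)=\Big(-t\int_0^1xf(x)\,dx,\ -xf\Big),\qquad P(t)(c,f)=\Big(c-t\int_0^1f(x)\,dx,\ 0\Big).$$
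The semigroups
$$e^{\tau A(t)}(c,f)=\Big(c-t\int_0^1(1-e^{-\tau x})f(x)\,dx,\ e^{-\tau x}f\Big)$$
are contractive, so (S1) holds. We have $AP=PA=0$. On $Q(t)X\cong L^1(0,1)$ the operator $A(t)$ is multiplication by $-x$. Thus $P(t)$ is weakly associated with $A(t)$ and $0$. It has rank one and is smooth in norm.

Here $[P',P](c,f)=(\int_0^1f,\,0)$. Both evolutions have second component $e^{-tx/\varepsilon}f$, so
$$(V_\varepsilon(1,0)-U_\varepsilon(1,0))(c,f)=\Big(\int_0^1\!\!\int_0^1e^{-sx/\varepsilon}f(x)\,dx\,ds,\ 0\Big).$$
The norm of this operator is $\operatorname{ess\,sup}_{0<x<1}\int_0^1e^{-sx/\varepsilon}ds=1$ for every $\varepsilon$.
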